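\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\gep}{\varepsilon}
\newcommand{\gk}{\kappa}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Scaling limits of a depinned polymer in a multi-interface medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polymer model, depinning, random walk, invariance principle, Berry--Esseen bound}
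\subjclass[2020]{60K35, 60F05, 60F17, 82B41}

\begin{document}

\begin{abstract}
We consider a directed polymer of length $N$ which pays a penalty $\delta<0$ at each contact with a family of interfaces at mutual distance $T$. For the simple random walk and fixed $\delta$, Caravenna and P\'etr\'elis found the order of magnitude of the endpoint and conjectured a central limit theorem for $T\ll N^{1/3}$. We prove this conjecture, in functional form and with the optimal rate of convergence, and we identify the limit law of the endpoint in all the other regimes. Our description covers arbitrary sequences $T_N\to\infty$ and $\delta_N<0$. It also covers every centered aperiodic walk with a finite third moment, and no weaker moment condition suffices.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model}

We study a $(1+1)$-dimensional polymer repelled by the horizontal lines at heights $T\Z$. Its configurations are the paths of a random walk $S_n=X_1+\dots+X_n$ of law $P$. The steps are independent copies of an integer-valued variable $X$ with
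\begin{equation}\label{eq:hyp}
E[X]=0,\qquad v:=E[X^2]>0,\qquad E[|X|^3]<\infty .
\end{equation}
We set $\varphi(k):=E[e^{ikX}]$. We assume either that $S$ is the simple random walk and $T$ is even, or that $S$ is \emph{aperiodic}, meaning that $|\varphi(k)|<1$ for $k\notin2\pi\Z$. For $\delta<0$ the polymer measure is given by
\begin{equation}\label{eq:model}
\frac{\dd\bP^T_{N,\delta}}{\dd P}:=\frac{e^{\delta L_N}}{E[e^{\delta L_N}]},
\qquad L_N:=\sum_{i=1}^N\ind_{\{S_i\in T\Z\}} .
\end{equation}
Both $T=T_N$ and $\delta=\delta_N$ may depend on $N$.

Caravenna and P\'etr\'elis studied this model for the simple random walk and fixed $\delta$, in \cite{CP1} for $\delta>0$ and in \cite{CP2} for $\delta<0$. By Theorem~1.1 of \cite{CP2}, the endpoint $S_N$ has order $\sqrt{N/T_N}$ if $T_N\ll N^{1/3}$, order $T_N$ if $T_N$ lies between $N^{1/3}$ and $\sqrt N$, and order $\sqrt N$ beyond. In the first regime they obtain, for $x<y$ and large $N$,
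\begin{equation}\label{eq:CP}
c_1P(x<B_1\le y)\le\bP^{T_N}_{N,\delta}\Big(x<\frac{S_N}{C_\delta\sqrt{N/T_N}}\le y\Big)\le c_2P(x<B_1\le y),
\end{equation}
where $C_\delta:=\pi/\sqrt{e^{-\delta}-1}$ and $B$ is a standard Brownian motion. They conjecture that convergence in law holds, and they indicate, omitting the details, that their method gives it for $T_N\ll N^{1/6}$.

Angot \cite{A} extended the analysis, again for the simple random walk, to a repulsion that vanishes like a power of $N$. He found the full diagram of exponents, with bounds of the type \eqref{eq:CP} in the diffusive and subdiffusive regimes. Three questions are left open in \cite{A}: the central limit theorem, the Poisson law for the number of changes of interface on the critical line, and the law of the endpoint when the polymer is confined between two interfaces. We answer all three. For randomly placed interfaces, which we do not consider, see \cite{PS}.

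\subsection{The main results}

The step law enters the limits through $v$ and two further constants:
\begin{equation}\label{eq:chi}
m:=\frac{E[X^3]}{3v},\qquad
\chi:=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\re(1/\psi(k))-1}{1-\cos k}\,\dd k,
\quad\text{where }\ \psi(k):=\frac{1-\varphi(k)}{v(1-\cos k)} .
\end{equation}
We have $|m|\le\chi<\infty$, and $\chi=0$ if and only if $|X|\le1$ (Lemma~\ref{lem:chi}). The relevant parameters are
\begin{equation}\label{eq:par}
\rho:=\frac1{e^{-\delta}-1},\qquad t:=\frac{vN}{T^2},\qquad
\gep:=\frac{v\rho+\chi}{T},\qquad p:=\frac{m}{v\rho+\chi}\in[-1,1].
\end{equation}
Their heuristic meaning is as follows. The polymer relaxes between two interfaces in a time of order $T^2/v$, and $t$ is its length in this unit. In one unit of time it passes to a neighboring slab with a probability of order $\min\{1,\gep\}$, and $p$ is the bias of these passages. One therefore expects Gaussian fluctuations when $t\min\{1,\gep\}$ is large. To describe their variance we set
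\begin{equation}\label{eq:D}
D(\gep):=\frac{\gep u^3}{u+\sin u},\qquad\text{where $u\in(0,\pi)$ solves }\ \gep u\tan\frac u2=1 .
\end{equation}
Note that $D(\gep)\sim\pi^2\gep$ as $\gep\to0$, and $D(\gep)\to1$ as $\gep\to\infty$.

For $\ell\in(0,\infty]$, let $\cL^\ell$ be the sum of the local times (occupation densities) of $B$ at the points of $\ell\Z$, where $\infty\Z:=\{0\}$. We also set
\[
f_\ell(x):=\ind_{\{|x|<\ell\}}\sum_{n\in\Z}(|x|+2n\ell)\,e^{-(|x|+2n\ell)^2/2}\quad(\ell<\infty),
\qquad f_\infty(x):=|x|e^{-x^2/2}.
\]

\begin{theorem}\label{th:main}
Let $T=T_N\to\infty$ and $\delta=\delta_N<0$ be arbitrary sequences. The following limits hold in law under $\bP^{T_N}_{N,\delta_N}$ as $N\to\infty$.
\begin{enumerate}
\item If $t\to\infty$ and $\gep t\to\infty$, then in the Skorokhod topology
\[
\bigg(\frac{S_{\lfloor sN\rfloor}-b\lfloor sN\rfloor}{\sigma\sqrt N}\bigg)_{s\in[0,1]}\Longrightarrow(B_s)_{s\in[0,1]} .
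\]
The numbers $b=b(\delta,T)$ and $\sigma=\sigma(\delta,T)$ are defined in \eqref{eq:bs}. We have $\sigma^2\sim vD(\gep)$, and $b=0$ if $X$ is symmetric. If $\gep\to0$, then
\begin{equation}\label{eq:drift}
b=\frac{\pi^2E[X^3]}{3T^2}+o\Big(\frac\gep T\Big).
\end{equation}
\item If $t\to\infty$, $\gep t\to\tau\in[0,\infty)$ and $p\to p_*$, then
\[
S_N/T_N\Longrightarrow\cP_+-\cP_-+U .
\]
The three variables are independent, $\cP_\pm$ is Poisson with mean $\pi^2\tau(1\pm p_*)/2$, and $U$ has density $\frac\pi4|\sin\pi x|$ on $[-1,1]$. For the simple random walk, the number of changes of interface up to time $N$ converges to a Poisson variable with mean $\pi^2\tau$.
\item If $T/\sqrt{vN}\to\ell\in(0,\infty]$ and $\gep/\sqrt t\to\gamma\in[0,\infty]$, then $S_N/\sqrt{vN}$ converges. For $\gamma=0$ the limit has density proportional to $f_\ell$. For $\gamma>0$ it is the law of $B_1$ under the Wiener measure weighted by $\exp(-\cL^\ell_1/\gamma)$ and normalized.
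\end{enumerate}
\end{theorem}

Every sequence $(T_N,\delta_N)$ with $T_N\to\infty$ has a subsequence to which one of the three parts applies. In the setting of \cite{CP2} we have $v=1$, $m=\chi=0$ and $\pi^2\gep t=C_\delta^2N/T^3$, which gives the following.

\begin{corollary}\label{cor}
Consider the simple random walk, with $\delta<0$ fixed and $T_N\to\infty$.
\begin{enumerate}
\item If $T_N\ll N^{1/3}$, then $\big(S_{\lfloor sN\rfloor}/(C_\delta\sqrt{N/T_N})\big)_{s\in[0,1]}\Longrightarrow B$. In particular, the conjecture of \cite{CP2} is true.
\item If $N/T_N^3\to c\in[0,\infty)$ and $T_N\ll\sqrt N$, then $S_N/T_N\Longrightarrow\cP_+-\cP_-+U$, where $\cP_\pm$ have mean $c\,C_\delta^2/2$.
\item If $T_N/\sqrt N\to\ell\in(0,\infty]$, then $S_N/\sqrt N$ converges to the law with density proportional to $f_\ell$.
\end{enumerate}
\end{corollary}

Our second result gives the speed of the Gaussian approximation, uniformly in the parameters.

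\begin{theorem}\label{th:BE}
There are $T_0$ and $C$, depending only on the law of $X$, such that for all $T\ge T_0$, $\delta<0$ and $N\ge1$
\[
d_N:=\sup_{x\in\R}\bigg|\bP^T_{N,\delta}\Big(\frac{S_N-bN}{\sigma\sqrt N}\le x\Big)-P(B_1\le x)\bigg|\le\frac{C\,T}{\sigma\sqrt N} .
\]
If $\gep\le1$ and $\sigma\sqrt N\ge CT$, then also $d_N\ge T/(C\sigma\sqrt N)$. In particular, for fixed $\delta$ and $1\ll T\ll N^{1/3}$, the exact order of $d_N$ is $\sqrt{T^3/N}$.
\end{theorem}

Finally, the third moment in \eqref{eq:hyp} cannot be replaced by any weaker moment.

\begin{proposition}\label{pr:sharp}
Let $f\ge0$ satisfy $f(x)=o(x^3)$ as $x\to\infty$. There exist a symmetric aperiodic step law, with finite variance and $E[f(|X|)]<\infty$, and integers $T_n\to\infty$ with the following property. For every $\delta<0$ and $R>0$, taking $N=T_n^3$, we have $\bP^{T_n}_{N,\delta}(|S_N|\le RT_n)\to0$.
\end{proposition}

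A few remarks are in order.
\begin{itemize}
\item Skewed steps change the order of magnitude of $S_N$, although the walk is centered. For fixed $\delta$ and $1\ll T_N\ll N^{1/3}$, part (1) gives $T_N^2S_N/N\to\pi^2E[X^3]/3$ in probability. This limit does not depend on $\delta$.
\item In parts (2) and (3) we do not prove convergence of the whole path. We also do not revisit the bounds on the last contact obtained in \cite{CP2,A}.
\item We do not claim that the upper bound of Theorem~\ref{th:BE} is sharp when $\gep\to\infty$.
\end{itemize}

\subsection{A link with periodic potentials}

The proofs in \cite{CP2,A} rest on two-sided bounds for a renewal function, which lose multiplicative constants. We work instead with the Fourier transform of $S_N$, whose behavior is governed by one eigenvalue. This is the classical spectral method of Nagaev \cite{N}. The difficulty is uniformity: the spectral gap has order $T^{-2}$, and the eigenvalue must be known with an error $o(T^{-2}\min\{1,\gep\})$.

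In the continuum limit, the eigenvalue equation is the dispersion relation of Kronig and Penney \cite{KP}. The effective diffusivity of Brownian motion among evenly spaced partially absorbing traps was studied by Pozzoli and De Bruyne \cite{PD}, and the constant \eqref{eq:D} already appears in the bounds of \cite{A}. The numbers $\chi\pm m$ are the constant terms in the expansion at infinity of $v$ times the potential kernel of the walk. Their sign and their link with the third moment are known, see Uchiyama \cite{U}. We include a short proof of what we need.

\subsection{Outline of the paper}

Section~\ref{sec:spec} derives an expansion of the characteristic function of $S_N$. The three parts of Theorem~\ref{th:main} are proven in Sections~\ref{sec:1}, \ref{sec:2} and~\ref{sec:3}, Theorem~\ref{th:BE} in Section~\ref{sec:BE}, and Proposition~\ref{pr:sharp} in Section~\ref{sec:sharp}. The appendices contain the technical estimates. We abbreviate $\bP^T_{N,\delta}$ to $\bP$.

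It is enough to treat aperiodic walks. Indeed, if $S$ is the simple random walk and $T$ is even, then $S_{2n}/2$ is an aperiodic walk of variance $1/2$ with $\chi=0$. Under $\bP$ it is a polymer of length $\lfloor N/2\rfloor$ and spacing $T/2$. This leaves $\gep$ unchanged and changes $t$ by $O(T^{-2})$. We take $b=0$ and $\sigma^2$ equal to twice the value for the new walk. For odd $N$, the last step changes $d_N$ by $O(1/(\sigma\sqrt N))$, which affects neither bound in Theorem~\ref{th:BE} if $T_0$ is large.

\section{A spectral viewpoint}\label{sec:spec}

Fix $\gk_1\in[1,\pi)$ and $\pi^2<a_1<a_2<(2\pi-\gk_1)^2$. Outside Section~\ref{sec:2} we only need $\gk_1=1$. Unless stated otherwise, constants depend only on these numbers and on the law of $X$. In this section and in the appendices, $o(1)$ refers to $T\to\infty$ and is uniform in $\delta$.

\subsection{The generating function}

Let $E_x$ refer to the walk started at $x\in\Z$. Put $L_{[k,n]}:=\sum_{i=k}^n\ind_{\{S_i\in T\Z\}}$ and
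\[
Z_n(x,\gk):=E_x\big[e^{\delta L_{[0,n]}}e^{i\gk(S_n-x)/T}\big],\qquad
\Phi_n(x,\gk):=\frac{Z_n(x,\gk)}{Z_n(x,0)} .
\]
If $\cF_n$ is the natural filtration, the Markov property gives
\begin{equation}\label{eq:Markov}
\bE\big[e^{i\gk(S_N-S_n)/T}\,\big|\,\cF_n\big]=\Phi_{N-n}(S_n,\gk).
\end{equation}
Let $|\gk|\le\pi$ and $y_j:=\gk+2\pi j$. Unless otherwise indicated, $j$ ranges over the integers in $(-T/2,T/2]$. For $|\zeta|>1$ we have
\[
G(x):=\sum_{n\ge0}\zeta^{-n}E_x\big[e^{i\gk(S_n-x)/T}\ind_{\{S_n\in T\Z\}}\big]
=\frac1T\sum_j\frac{\zeta\,e^{2\pi ijx/T}}{\zeta-\varphi(y_j/T)} .
\]
Let $\cZ(x):=\sum_{n\ge0}\zeta^{-n-1}Z_n(x,\gk)$. The identity
$1-e^{\delta L_{[0,n]}}=\rho^{-1}\sum_{k=0}^n\ind_{\{S_k\in T\Z\}}e^{\delta L_{[k,n]}}$
yields $\cZ(x)=(\zeta-\varphi(\gk/T))^{-1}-\rho^{-1}G(x)\cZ(0)$. Hence $\cZ(x)$ is the rational function
\begin{equation}\label{eq:gen}
\cZ(x)=\frac1{\zeta-\varphi(\gk/T)}\cdot\frac{\rho+G(0)-G(x)}{\rho+G(0)} .
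\end{equation}

We magnify the neighborhood of $\zeta=1$ by setting
\[
\zeta=1-\frac{vz}{2T^2},\qquad\beta_j:=\frac{2T^2}v\big(1-\varphi(y_j/T)\big).
\]
The second fraction in \eqref{eq:gen} then equals $\omega_x/H$, where
\begin{equation}\label{eq:H}
H(z,\gk):=\frac{v\rho}{T\zeta}+\sum_j\frac2{\beta_j-z},\qquad
\omega_x(z,\gk):=\frac{v\rho}{T\zeta}+2\sum_{j\ne0}\frac{1-e^{2\pi ijx/T}}{\beta_j-z} .
\end{equation}
The continuum analogue of the first sum is
\begin{equation}\label{eq:g}
g(z,\gk):=\sum_{j\in\Z}\frac2{y_j^2-z}=\frac{\sin\sqrt z}{\sqrt z\,(\cos\sqrt z-\cos\gk)} .
\end{equation}
For $a\in\R$, let $\Omega_a:=\{z\in\C:|\im z|\ge\re z-a\}$. Its boundary $\Gamma_a$ consists of the two rays $a+re^{\pm i\pi/4}$, $r\ge0$, and we orient it downwards. Finally, let $|x|_T$ be the distance from $x$ to $T\Z$, and put $h_x:=(v\rho+|x|_T)/T$. The next lemma is proven in Appendix~\ref{app:bounds}.

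\begin{lemma}\label{lem:bounds}
There are $T_0$, $M>a_2$ and a small $\eta>0$ such that the following holds for $T\ge T_0$, $\delta<0$, $|\gk|\le\pi$ and $|z|\le\eta T^2$.
\begin{enumerate}
\item[(a)] If $z\in\Omega_{a_2}$ and $|z|\ge M$, then $|\beta_j-z|\ge c|z|$ for all $j$, $|H|\ge c(\gep+|z|^{-1/2})$ and $|\partial_\gk H|\le C$.
\item[(b)] If $z\in\Omega_0$ and $|z|\ge c_0>0$, then $|\beta_j-z|\ge c|z|$ for all $j$ and, with a constant depending on $c_0$,
\begin{equation}\label{eq:comp}
H=\frac{v\rho}{T\zeta}+g+O\Big(\frac1T\log\frac{T^2}{|z|}\Big).
\end{equation}
\item[(c)] If $z\in\Omega_{a_2}$ and $|\gk|\le\gk_1$, then $|\beta_j-z|\ge c(1+|z|)$ for $j\ne0$, and $|\omega_x|+|\partial_z\omega_x|+|\partial_\gk\omega_x|\le C(1+|z|)h_x$ for all $x$.
\end{enumerate}
\end{lemma}

\subsection{The free energy}

The dominant pole of \eqref{eq:gen} is a zero of $W:=(\beta_0-z)H$. For $|\gk|\le\gk_1$ and large $T$, this function is holomorphic near $K:=\Omega_{a_1}\cap\{|z|\le M\}$. The following proposition is proven in Appendix~\ref{app:zero}.

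\begin{proposition}\label{pr:zero}
There is $T_0$ such that, for $T\ge T_0$, $\delta<0$ and $|\gk|\le\gk_1$, the function $W(\cdot,\gk)$ has exactly one zero $z_T(\gk)$ in $K$. This zero lies at distance $o(1)$ from $[0,\pi^2]$. Set
\begin{equation}\label{eq:bs}
\begin{gathered}
\lambda(\gk):=1-\frac{vz_T(\gk)}{2T^2},\qquad
\Lambda(\gk):=\frac{T^2}v\log\frac{\lambda(\gk)}{\lambda(0)},\\
b:=\frac{v\Lambda'(0)}{iT},\qquad\sigma^2:=-v\Lambda''(0).
\end{gathered}
\end{equation}
Then $\lambda(0)$, $b$ and $\sigma^2$ are real, and $b=0$ if $X$ is symmetric. Moreover:
\begin{enumerate}
\item[(a)] $|\partial_zW|\ge c(1+\gep)$ at $z_T(\gk)$, and $|W|\ge c(1+\gep)$ on $K\cap\Gamma_{a_1}$. The derivatives of $W$ of order at most two are $O(1+\gep)$ on $K$.
\item[(b)] $|z_T^{(l)}|+|\Lambda^{(l)}|\le C\min\{1,\gep\}$ for $l=1,2,3$, and $\sigma^2=vD(\gep)(1+o(1))$.
\item[(c)] If $T\to\infty$ and $\gep\to0$, then
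\[
z_T(\gk)\to\pi^2,\qquad\partial_zW(z_T(\gk),\gk)\to-\frac{\pi^2-\gk^2}{2\pi^2(1+\cos\gk)},
\]
and $\Lambda(\gk)/\gep-\pi^2(\cos\gk-1+ip\sin\gk)\to0$ in $C^2([-\gk_1,\gk_1])$.
\item[(d)] $|\omega_x(z_T(0),0)|\ge c\,h_x$ for all $x\in\Z$.
\end{enumerate}
\end{proposition}

The assertions on $b$ and $\sigma$ in Theorem~\ref{th:main} follow at once. We will see in \eqref{eq:Z} that $\log\lambda(0)$ is the free energy. Put $t_n:=vn/T^2$. By (b) we have $|\Lambda'''|\le C\sigma^2$, so that
\begin{equation}\label{eq:Taylor}
t_n\Lambda(\gk)=i\,\frac{bn}T\,\gk-\frac{\sigma^2n}{2T^2}\,\gk^2\big(1+O(|\gk|)\big).
\end{equation}
We fix $\gk_0\in(0,1]$ such that the term $O(|\gk|)$ has modulus at most $1/2$ for $|\gk|\le\gk_0$.

\subsection{Some asymptotic estimates}

We have $Z_n(x,\gk)=\frac1{2\pi i}\oint\zeta^n\cZ(x)\,\dd\zeta$ on a large circle, and we now shrink the contour.

By aperiodicity, the compact set $\varphi(\R)$ meets $\{|\zeta|\ge1\}$ only at $1$. Also $\re\frac{\zeta}{\zeta-\varphi(k)}\ge\frac12$ for $|\zeta|\ge1$, $\zeta\ne1$. By compactness there is $\eta'>0$, which we take much smaller than $v\eta$, such that for all real $k$
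\begin{equation}\label{eq:far}
|\zeta-\varphi(k)|\ge c\quad\text{and}\quad\re\frac\zeta{\zeta-\varphi(k)}\ge\frac14
\qquad\text{if }|\zeta|\ge1-\eta'\text{ and }|z|\ge\eta T^2 .
\end{equation}
In this region $\re G(0)\ge1/4$, so $\cZ(x)$ has no pole there.

Let $a\le a_1$, with $|a|/T^2$ small. Follow the two rays of $\Gamma_a$ from their vertex until they first meet the circle $|\zeta|=1-\eta'$, and call this curve $\Gamma'_a$. Close it by the long arc of the circle. Every point on or outside the resulting contour satisfies $z\in\Omega_a$ or lies in the region of \eqref{eq:far}. By Lemma~\ref{lem:bounds}(a), the poles outside the contour lie in $\Omega_a\cap\{|z|<M\}$.

On the arc we have $|z|\ge cT^2$. Thus Lemma~\ref{lem:bounds}(a) and \eqref{eq:far} give $|\zeta-\varphi(y_j/T)|\ge c$ for all $j$, and $|\rho+G(0)|\ge c(1+\rho)$. Consequently $\cZ(x)$ and $\partial_\gk\cZ(x)$ are $O((\rho+|x|_T)/(1+\rho))$ on the arc. If no pole lies on $\Gamma'_a$, we obtain
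\begin{equation}\label{eq:contour}
Z_n(x,\gk)=\sum\mathrm{Res}+\frac1{2\pi i}\int_{\Gamma'_a}\frac{\zeta^n\,\omega_x}{(z-\beta_0)H}\,\dd z
+O\Big(\frac{Th_x}{1+\rho}(1-\eta')^n\Big).
\end{equation}
The residues are those of the integrand in $\Omega_a\cap\{|z|<M\}$, and the $\gk$-derivative of the last term obeys the same bound. Since $G(0)$ is $2\pi$-periodic in $\gk$, the same formula with $z-\beta_j$ in place of $z-\beta_0$ gives $Z_n(0,y_j)$. We also note that
\begin{equation}\label{eq:ray}
|\zeta|^n\le\Big(1-\frac{va}{2T^2}\Big)^ne^{-ct_nr}\qquad\text{for }z=a+re^{\pm i\pi/4}\in\Gamma'_a .
\end{equation}

\begin{proposition}\label{pr:exp}
Let $A_x(\gk):=-(\omega_x/\partial_zW)(z_T(\gk),\gk)$. There are $T_0$ and $t_0$ such that, for $T\ge T_0$, $\delta<0$, $t_n\ge t_0$ and $x\in\Z$,
\begin{gather}
c\,\frac{h_x}{1+\gep}\le\frac{Z_n(x,0)}{\lambda(0)^n}\le C\,\frac{h_x}{1+\gep},\label{eq:Z}\\
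\big|\Phi_n(x,\gk)-e^{t_n\Lambda(\gk)}\big|\le C|\gk|\big(|e^{t_n\Lambda(\gk)}|+e^{-ct_n}\big)\qquad(|\gk|\le\gk_0),\label{eq:small}\\
\frac{Z_n(0,y_j)}{A_0(0)\lambda(0)^n}=\frac{\beta_0-z_T(\gk)}{\beta_j-z_T(\gk)}\,\frac{A_0(\gk)}{A_0(0)}\,e^{t_n\Lambda(\gk)}+O(e^{-ct_n})\qquad(|\gk|\le\gk_1).\label{eq:shift}
\end{gather}
For $j=0$, the first fraction on the right of \eqref{eq:shift} is read as $1$.
\end{proposition}

\begin{proof}
Write $\bar h:=h_x/(1+\gep)$ and assume $t_n\ge1$. We apply \eqref{eq:contour} with $a=a_1$ and $|\gk|\le\gk_1$. The integrand is $-\zeta^n\omega_x/W$, and the only residue is $A_x(\gk)\lambda(\gk)^n$. By Lemma~\ref{lem:bounds}(c) and Proposition~\ref{pr:zero},
\[
|A_x|+|A_x'|\le C\bar h,\qquad|A_x(0)|\ge c\bar h .
\]
On $\Gamma'_{a_1}$, the function $\omega_x/W$ and its $\gk$-derivative are $O(\bar h|z|^2)$. This follows from Lemma~\ref{lem:bounds}(c), combined with Proposition~\ref{pr:zero}(a) for $|z|\le M$ and with Lemma~\ref{lem:bounds}(a) for $|z|\ge M$. Since $a_1-z_T(0)\ge c$, \eqref{eq:ray} gives $|\zeta|^n\le\lambda(0)^ne^{-ct_n(1+r)}$. Since $n\ge T^2/v$ and $\lambda(0)\ge1-C/T^2$, we also have $T(1-\eta')^n\le C\lambda(0)^ne^{-ct_n}$. Therefore
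\[
Z_n(x,\gk)=\lambda(0)^n\big(A_x(\gk)e^{t_n\Lambda(\gk)}+R(\gk)\big),\qquad|R|+|R'|\le C\bar h\,e^{-ct_n}.
\]
This gives \eqref{eq:Z} for $t_0$ large. It also gives
\[
\Phi_n(x,\gk)-e^{t_n\Lambda}=\frac{(A_x(\gk)-A_x(0))e^{t_n\Lambda}+R(\gk)-R(0)+R(0)(1-e^{t_n\Lambda})}{A_x(0)+R(0)} .
\]
For $|\gk|\le\gk_0$ we have $\re\Lambda\le0$, hence $|1-e^{t_n\Lambda}|\le Ct_n|\gk|$, and \eqref{eq:small} follows. For \eqref{eq:shift}, the integrand is multiplied by $(\beta_0-z)/(\beta_j-z)$. This factor is holomorphic and bounded by Lemma~\ref{lem:bounds}(c), so the same argument applies.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: part (1)}\label{sec:1}

We set
\begin{equation}\label{eq:V}
V:=\frac{\sigma^2N}{T^2},\qquad Y_n:=\frac{S_n-bn}{\sigma\sqrt N},\qquad N':=N-\lceil t_0T^2/v\rceil .
\end{equation}
By Proposition~\ref{pr:zero}(b), $V$ has the order of $t\min\{1,\gep\}$. Thus $V\to\infty$ and $N'/N\to1$.

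\subsection{Step 1}
We first compute the conditional law of the increments. Fix $\xi\in\R$ and take $\gk=\xi/\sqrt V$. By \eqref{eq:Markov}, \eqref{eq:Taylor} and \eqref{eq:small},
\begin{equation}\label{eq:toend}
\bE\big[e^{i\xi(Y_N-Y_n)}\,\big|\,\cF_n\big]=e^{-\xi^2(N-n)/(2N)}+o(1),
\end{equation}
uniformly in $n\le N'$ and in the path. For $n\le n'\le N'$, we condition first on $\cF_{n'}$ and use \eqref{eq:toend} at time $n'$. The left side of \eqref{eq:toend} then equals
\[
e^{-\xi^2(N-n')/(2N)}\,\bE\big[e^{i\xi(Y_{n'}-Y_n)}\,\big|\,\cF_n\big]+o(1).
\]
The prefactor is at least $e^{-\xi^2/2}$. Hence, uniformly in $n\le n'\le N'$ and in the path,
\begin{equation}\label{eq:incr}
\bE\big[e^{i\xi(Y_{n'}-Y_n)}\,\big|\,\cF_n\big]=e^{-\xi^2(n'-n)/(2N)}+o(1).
\end{equation}

\subsection{Step 2}
Let $Y^N(s):=Y_{\min\{\lfloor sN\rfloor,N'\}}$. Successive conditioning in \eqref{eq:incr} shows that the finite-dimensional laws of $Y^N$ on $[0,1]$ converge to those of $B$. By Aldous' criterion \cite{Al}, this implies convergence in the Skorokhod topology, provided that $Y^N(s_N+\nu_N)-Y^N(s_N)\to0$ in probability for all stopping times $s_N\le1$ and all constants $\nu_N\downarrow0$. Condition on the past at time $s_N$. Since \eqref{eq:incr} is uniform, the characteristic function of this increment tends to $1$. Thus $Y^N\Longrightarrow B$.

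\subsection{Step 3}
It remains to discard the last $N-N'$ steps. We bound their weight by $1$, and use Kolmogorov's inequality and \eqref{eq:Z}. For $\nu>0$,
\[
\bP\Big(\max_{N'\le n\le N}|S_n-S_{N'}|>\nu\sigma\sqrt N\Big)
\le\frac{Z_{N'}(0,0)}{Z_N(0,0)}\cdot\frac{v(N-N')}{\nu^2\sigma^2N}\le\frac C{\nu^2V}\longrightarrow0 .
\]
Moreover $|b|(N-N')\le CT=o(\sigma\sqrt N)$. This proves part (1).\qed

\section{Proof of Theorem~\ref{th:main}: part (2)}\label{sec:2}

In this regime $\gep\to0$. Fix $y=\gk+2\pi j$ with $|\gk|<\pi$ and $j\in\Z$, and choose $\gk_1\ge|\gk|$. Since $\omega_0=h_0/\zeta$ and $\beta_j\to y^2$, Proposition~\ref{pr:zero}(c) gives
\[
\frac{\beta_0-z_T(\gk)}{\beta_j-z_T(\gk)}\,\frac{A_0(\gk)}{h_0}\to\frac{2\pi^2(1+\cos y)}{\pi^2-y^2},
\qquad t\Lambda(\gk)\to\pi^2\tau(\cos y-1+ip_*\sin y).
\]
We apply \eqref{eq:shift} at $y$ and at $0$ and take the ratio:
\[
\bE\big[e^{iyS_N/T}\big]\to\frac{\pi^2(1+\cos y)}{2(\pi^2-y^2)}\,\exp\big(\pi^2\tau(\cos y-1+ip_*\sin y)\big).
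\]
The first factor equals $\frac\pi4\int_{-1}^1e^{iyx}|\sin\pi x|\,\dd x$. The second is the characteristic function of $\cP_+-\cP_-$. Convergence for $y$ near $0$ gives tightness, and convergence for all $y\notin\pi+2\pi\Z$ identifies the limit.

Now let $S$ be the simple random walk. Let $J_N$ be the number of contacts up to time $N$ that occur on a different interface than the previous contact. Reflecting an excursion away from $T\Z$, and translating the rest of the path accordingly, preserves $L_N$. So on the event $\{S_N\notin T\Z\}$, and given $J_N$, the variable $\lfloor S_N/T\rfloor+\frac12$ is the sum of $J_N$ independent fair signs and an independent fair $\pm\frac12$. The limit law of $S_N/T$ has a density, so this event has probability tending to $1$, and $\lfloor S_N/T\rfloor$ converges in law. Hence
\[
\cos(\gk/2)\,\bE\big[(\cos\gk)^{J_N}\big]\to\cos(\gk/2)\,e^{\pi^2\tau(\cos\gk-1)} .
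\]
Thus the generating function of $J_N$ converges to that of the Poisson law with mean $\pi^2\tau$.\qed

\section{Proof of Theorem~\ref{th:main}: part (3)}\label{sec:3}

Here $t\to\ell^{-2}<\infty$, and constants may depend on $\sup_Nt$. We use \eqref{eq:contour} with $x=0$ and $a=-1/t$. This is allowed because $|a|/T^2=1/(vN)\to0$.

The sets $\Omega_a\cap\{|z|\le M\}$ lie in a fixed compact subset of $\Omega_0\setminus\{0\}$. On it, $(\gep+g)/(1+\gep)$ does not vanish for any $\gep\in[0,\infty]$ and $|\gk|\le\pi$. Indeed, $\im g$ has the sign of $\im z$, and $g>0$ for $z<0$. By compactness and Lemma~\ref{lem:bounds}(a),(b), we get for large $N$
\begin{equation}\label{eq:low3}
|H|\ge c(\gep+|z|^{-1/2}),\qquad|\beta_j-z|\ge c|z|\qquad(z\in\Omega_a,\ |z|\le\eta T^2).
\end{equation}
In particular there are no residues.

Fix $\xi\in\R$, write $\xi/\sqrt t=y_j$, and replace $z$ by $z/t$ in the integral. Then $\zeta=1-z/(2N)$ and $t\beta_j\to\xi^2$. Put $w:=\sqrt{-z}$ and
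\[
g_\ell:=\frac{\sinh w\ell}{w(\cosh w\ell-\cos\xi\ell)}\quad(\ell<\infty),\qquad g_\infty:=\frac1w .
\]
Since $1/T=\sqrt t/\sqrt{vN}$, \eqref{eq:comp} gives
$H(z/t,\gk)=\gep(1+o(1))+\sqrt t\,(g_\ell+o(1))$ for fixed $z\in\Gamma_{-1}$. The bounds \eqref{eq:ray} and \eqref{eq:low3} justify dominated convergence, so
\begin{equation}\label{eq:I}
\frac{\gep+\sqrt t}{h_0}\,Z_N\Big(0,\frac\xi{\sqrt t}\Big)\longrightarrow
I(\xi):=\frac1{2\pi i}\int_{\Gamma_{-1}}\frac{1+\gamma}{\gamma+g_\ell}\,\frac{e^{-z/2}}{z-\xi^2}\,\dd z .
\end{equation}
The first fraction in the integral is $1$ if $\gamma=\infty$. The arc contributes only $O(\sqrt N(1-\eta')^N)$ to the left side.

Set $z=-2s$, so that $w=\sqrt{2s}$, and consider
\[
\hat I(s):=\frac{1+\gamma}{(\gamma+g_\ell)(s+\xi^2/2)} .
\]
This function is holomorphic off $(-\infty,0]$, and it is $O(|s|^{-1/2})$ at infinity for $|\arg s|\le4\pi/5$. So \eqref{eq:I} is the Laplace inversion formula: $I(\xi)$ is the value at time $1$ of the continuous function on $(0,\infty)$ with Laplace transform $\hat I$. We now identify this function.

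Suppose first that $\gamma>0$. We have
\[
E\int_0^\infty e^{-sr+i\xi B_r}\,\dd\cL^\ell_r=\frac1w\sum_{x\in\ell\Z}e^{i\xi x-w|x|}=g_\ell,
\qquad
1-e^{-\cL^\ell_r/\gamma}=\frac1\gamma\int_0^re^{-(\cL^\ell_r-\cL^\ell_{r'})/\gamma}\,\dd\cL^\ell_{r'} .
\]
By the Markov property, as in \eqref{eq:gen}, the function $r\mapsto E[e^{i\xi B_r-\cL^\ell_r/\gamma}]$ has Laplace transform $[(s+\xi^2/2)(1+g_\ell/\gamma)]^{-1}$. Therefore $I(\xi)=(1+\gamma^{-1})E[e^{i\xi B_1-\cL^\ell_1/\gamma}]$.

Suppose next that $\gamma=0$. A direct integration gives
\[
\hat I(s)=\int_{-\ell}^\ell e^{i\xi x}\,\frac{\sinh w(\ell-|x|)}{\sinh w\ell}\,\dd x,
\]
where the fraction means $e^{-w|x|}$ if $\ell=\infty$. The fraction is the Laplace transform of the hitting time of $0$ for a Brownian motion started at $|x|$ and killed at $\ell$. By the method of images, the density of this time at $1$ is $f_\ell(x)/\sqrt{2\pi}$. Therefore $I(\xi)=(2\pi)^{-1/2}\int e^{i\xi x}f_\ell(x)\,\dd x$.

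In both cases $I(0)>0$, and $\bE[e^{i\xi S_N/\sqrt{vN}}]\to I(\xi)/I(0)$, as claimed.\qed

\section{Proof of Theorem~\ref{th:BE}}\label{sec:BE}

We keep the notation \eqref{eq:V}, so the claimed rate is $V^{-1/2}$. Since $V\le Ct$, we may assume that $t\ge t_0$.

Esseen's inequality \cite[\S XVI.3]{F} states that, for every $R>0$,
\[
d_N\le\frac1\pi\int_{-R}^R\frac{|\bE[e^{i\xi Y_N}]-e^{-\xi^2/2}|}{|\xi|}\,\dd\xi+\frac CR .
\]
We take $R=\gk_0\sqrt V$. For $|\xi|\le R$, \eqref{eq:Taylor} and \eqref{eq:small} give
\[
\big|\bE[e^{i\xi Y_N}]-e^{-\xi^2/2}\big|\le\frac{C|\xi|}{\sqrt V}\Big((1+\xi^2)e^{-\xi^2/4}+e^{-ct}\Big).
\]
Hence $d_N\le CV^{-1/2}+Ce^{-ct}\le C'V^{-1/2}$.

For the lower bound, let $\gep\le1$. Step 2 of Appendix~\ref{app:zero} shows that $z_T(0)=u^2+o(1)$, with $u$ as in \eqref{eq:D}. Thus $z_T(0)\ge c$. For $V$ large, \eqref{eq:shift} with $\gk=0$ and $j=0,1$ yields
\[
\big|\bE[e^{2\pi i\sqrt V\,Y_N}]\big|=\big|\bE[e^{2\pi iS_N/T}]\big|
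=\frac{z_T(0)}{|\beta_1-z_T(0)|}+O(e^{-ct})\ge c_*>0 .
\]
Fix $R_*$ with $P(|B_1|>R_*)\le c_*/4$. Let $\Theta$ be the continuous function equal to $1$ on $[-R_*,R_*]$, equal to $0$ outside $[-R_*-1,R_*+1]$, and linear in between. Put $\phi(y):=e^{2\pi i\sqrt Vy}\Theta(y)$.

For $V$ large, the upper bound already proven gives $\bP(|Y_N|>R_*)\le c_*/2$, so $|\bE[\phi(Y_N)]|\ge c_*/2$. An integration by parts gives $|E[\phi(B_1)]|\le C/\sqrt V$. Hence
\[
\frac{c_*}4\le\big|\bE[\phi(Y_N)]-E[\phi(B_1)]\big|\le d_N\int_\R|\phi'(y)|\,\dd y\le C\sqrt V\,d_N ,
\]
which is the lower bound.\qed

\section{Proof of Proposition~\ref{pr:sharp}}\label{sec:sharp}

We may assume that $f(x)\ge x^2$. Choose $2\le T_1<T_2<\dots$ with $nf(T_n)\le2^{-n-3}T_n^3$. Give mass $n/T_n^3$ to each of $\pm T_n$, mass $1/8$ to each of $\pm1$, and the remaining mass, which is at least $1/2$, to $0$. This law is symmetric and aperiodic, and $E[f(|X|)]<\infty$.

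Let $T=T_n$ and $N=T^3$. For $k\ge1$ we have $P(S_k\in T\Z)=\frac1T\sum_j\varphi(2\pi j/T)^k\le1/T+C/\sqrt k$. By Jensen's inequality, $E[e^{\delta L_N}]\ge e^{-o(N)}$. Let $\mathcal I:=\{k\le N:X_k\in\{0,\pm T\}\}$. Since $P(|\mathcal I|<N/4)\le e^{-cN}$, we get $\bP(|\mathcal I|<N/4)\to0$.

Condition on $\mathcal I$ and on the steps outside $\mathcal I$. This determines $L_N$. So under $\bP$ the variables $X_k/T$, $k\in\mathcal I$, are conditionally i.i.d., symmetric, and nonzero with probability at least $2n/N$. The number of nonzero ones therefore tends to infinity in probability. A sum of $r$ fair signs falls in a given interval of length $2R$ with probability $O((R+1)/\sqrt r)$, and the claim follows.\qed

\appendix

\section{On the constant $\chi$}

Put $k_j:=2\pi j/T$, and define the potential kernel of the walk modulo $T$ by
\[
\mathfrak a_T(x):=\frac vT\sum_{j\ne0}\frac{1-e^{ik_jx}}{1-\varphi(k_j)} .
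\]

\begin{lemma}\label{lem:chi}
We have $\psi(k)=1+imk+o(k)$ as $k\to0$, and $|m|\le\chi<\infty$. The conditions $\chi=0$, $\psi\equiv1$ and $|X|\le1$ are equivalent. Moreover,
\begin{equation}\label{eq:pot}
\tfrac12|x|_T\le\mathfrak a_T(x)\le C|x|_T,\qquad
\lim_{T\to\infty}\frac1T\sum_{j\ne0}\frac{1/\psi(k_j)-1}{1-\cos k_j}=\chi .
\end{equation}
\end{lemma}

\begin{proof}
The expansion of $\psi$ follows from Taylor's formula. For $y\in\Z$, let $\pi_y:=(E|X-y|-|y|)/v$. This equals $2E[(X-y)^+]/v$ for $y\ge0$ and $2E[(y-X)^+]/v$ for $y\le0$. So $\pi_y\ge0$, and $\sum|y|\pi_y<\infty$ by \eqref{eq:hyp}. The second difference of $v\pi_y$ is $2P(X=y)-2\cdot\ind_{\{y=0\}}$, whence $\sum_y\pi_ye^{iky}=\psi(k)$. Thus $\psi$ is the characteristic function of a variable $\widetilde X$ with mean $m$, and $\widetilde X\equiv0$ if and only if $|X|\le1$.

The function $\psi$ has no zero. By Wiener's lemma, $1/\psi$ has an absolutely convergent Fourier series $\sum_n\theta_ne^{ink}$, with $\theta_n$ real and $\sum\theta_n=1$. Since $(1/\psi)'=-\psi'/\psi^2$, we even have $\sum|n\theta_n|<\infty$. From $\frac1{2\pi}\int_{-\pi}^\pi\frac{1-\cos nk}{1-\cos k}\,\dd k=|n|$ we get $\chi=-\sum|n|\theta_n$.

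Let $\Pi(n):=\frac1T\sum_{j\ne0}\frac{1-e^{ik_jn}}{1-\cos k_j}$. This function is $T$-periodic, vanishes on $T\Z$, and has second difference $-2/T$ elsewhere. Hence $\Pi(n)=n(T-n)/T$ on $[0,T]$. In particular $\Pi$ is $1$-Lipschitz, and $\Pi(n)\to|n|$ as $T\to\infty$. The average in \eqref{eq:pot} equals $-\sum\theta_n\Pi(n)$, which tends to $\chi$. Likewise
\[
\mathfrak a_T(x)=\sum_n\theta_n\big(\Pi(x+n)-\Pi(n)\big)\le C|x|_T .
\]

For $0<x<T$ we have $E[\mathfrak a_T(x+X)]-\mathfrak a_T(x)=-v/T$. Since $\Pi(n)\ge n(T-n)/T$ on all of $\Z$, we also have $E[\Pi(x+X)]-\Pi(x)\ge-v/T$. So $\mathfrak a_T-\Pi$ is periodic, vanishes on $T\Z$, and is superharmonic elsewhere. The minimum principle gives $\mathfrak a_T(x)\ge\Pi(x)\ge|x|_T/2$.

Letting $T\to\infty$ in $\mathfrak a_T\ge\Pi$ gives $\sum_n\theta_n(|x+n|-|n|)\ge|x|$. We average this inequality against $\pi_x$. The convolution of $(\theta_n)$ and $(\pi_x)$ is the unit mass at $0$, so we obtain $\chi\ge E|\widetilde X|\ge|m|$. The remaining claims follow.
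\end{proof}

\section{Spectral estimates}

We compare $\beta_j$ with its nearest-neighbor version $\alpha_j:=2T^2(1-\cos(y_j/T))$. Note that $\beta_j=\alpha_j\psi(y_j/T)$. By Taylor's formula and aperiodicity,
\begin{equation}\label{eq:beta}
|\partial_\gk^l(\beta_j-y_j^2)|\le\frac{C|y_j|^{3-l}}T\quad(0\le l\le3),\qquad\re\beta_j\ge cy_j^2,
\end{equation}
and the same bounds hold for $\alpha_j$.

\subsection{Proof of Lemma~\ref{lem:bounds}}\label{app:bounds}

The inequality $|y_j^2-z|\ge c(y_j^2+|z|)$ holds for all $j\in\Z$ in cases (a) and (b), if $M$ is large. It holds for $j\ne0$ in case (c). For $\eta$ small it implies
\begin{equation}\label{eq:sep}
\min\{|\beta_j-z|,|\alpha_j-z|\}\ge c(y_j^2+|z|).
\end{equation}
To see this, use the first bound in \eqref{eq:beta} when $|y_j|/T$ is small, and otherwise use the second bound together with $|z|\le\eta T^2$.

In cases (a) and (b) we deduce that
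\[
\Big|\sum_j\frac2{\beta_j-z}-g\Big|\le\frac CT\sum_j\frac{|y_j|^3}{(y_j^2+|z|)^2}+\frac CT\le\frac CT\log\frac{T^2}{|z|},
\]
which is \eqref{eq:comp}. In case (a), $w:=\sqrt{-z}$ satisfies $|\arg w|\le2\pi/5$, and $g=(1+O(e^{-c|w|}))/w$ by \eqref{eq:g}. So $\re g\ge c|z|^{-1/2}$ for $M$ large. The error in \eqref{eq:comp} is at most $C|z|^{-1/2}\sqrt\eta\log(1/\eta)$, and $\re(1/\zeta)\ge1/2$. For $\eta$ small we get $\re H\ge c(\rho/T+|z|^{-1/2})$. As $|z|^{-1/2}\ge1/T$, this is the bound on $H$ in (a). Also $|\partial_\gk H|\le C\sum_j|y_j|(y_j^2+|z|)^{-2}\le C$.

In case (c), use $|1-e^{ik_jx}|\le2\pi|j|\,|x|_T/T$ and \eqref{eq:sep}. They show that the sum in the definition of $\omega_x$ has $z$- and $\gk$-derivatives bounded by $C|x|_T/T$. At $(z,\gk)=(0,0)$ we have $\omega_x=(v\rho+\mathfrak a_T(x))/T$. Since $\Omega_{a_2}$ is star-shaped about $0$, (c) follows from \eqref{eq:pot}.\qed

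\subsection{Proof of Proposition~\ref{pr:zero}}\label{app:zero}

We work with $|\gk|\le\gk_1$ and with $z$ in the neighborhood $K':=\Omega_{a_2}\cap\{|z|\le2M\}$ of $K$. By Cauchy's formula, bounds on $K'$ carry over to $z$-derivatives on $K$.

\subsubsection*{Step 1: an exact decomposition}
Write $z=2T^2(1-\cos(\vartheta/T))$, and set
\[
s_T(z):=\frac{\sin\vartheta}{T\sin(\vartheta/T)},\qquad q_T(z,\gk):=\frac{\cos\vartheta-\cos\gk}{\alpha_0-z} .
\]
These are polynomials in $z$. They converge, locally uniformly in $(z,\gk)\in\C^2$, to
\[
s(z):=\frac{\sin\sqrt z}{\sqrt z},\qquad q(z,\gk):=\frac{\cos\sqrt z-\cos\gk}{\gk^2-z} .
\]
The zeros of $q$ are the points $y_j^2$ with $j\ne0$, which lie outside $K'$. The logarithmic derivative of the identity
$\cos\vartheta-\cos\gk=2^{T-1}\prod_j(\cos(\vartheta/T)-\cos(y_j/T))$
gives $q_T(\alpha_0-z)\sum_j2/(\alpha_j-z)=s_T$. Subtracting this from $q_TW$, we find
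\begin{equation}\label{eq:dec}
q_TW=s_T(z)+\gep\Psi(z,\gk),
\end{equation}
where
\begin{gather*}
\Psi:=\frac{q_T}{v\rho+\chi}\bigg[(\beta_0-z)\Big(\frac{v\rho}\zeta+\sum_{j\ne0}\Delta_j\Big)
+T(\beta_0-\alpha_0)\sum_{j\ne0}\frac2{\alpha_j-z}\bigg],\\
\Delta_j:=\frac{2T(\alpha_j-\beta_j)}{(\beta_j-z)(\alpha_j-z)} .
\end{gather*}
We claim that
\begin{gather}
|\partial_\gk^l\Psi|\le C\qquad(0\le l\le3),\label{eq:Psi1}\\
\gep\Psi=\gep(\cos\sqrt z-\cos\gk)+o(1+\gep)\quad\text{uniformly},\label{eq:Psi2}\\
\Psi(\pi^2,\gk)=-(1+\cos\gk+ip\sin\gk)+o(1).\label{eq:Psi3}
\end{gather}
If $\chi=0$, then $\beta_j=\alpha_j$ and $\Psi=(\cos\vartheta-\cos\gk)/\zeta$, so the claims are clear.

Let $\chi>0$, so that $1/(v\rho+\chi)\le C$. By \eqref{eq:beta} and \eqref{eq:sep},
\[
|\partial_\gk^l\Delta_j|\le C|j|^{-1-l}\quad(1\le l\le3),\qquad|\partial_z\Delta_j|\le C|j|^{-3}.
\]
In particular $|\Delta_j(z,\gk)-\Delta_j(0,0)|\le Cj^{-2}$, while $\sum_{j\ne0}\Delta_j(0,0)\to\chi$ by \eqref{eq:pot}. Hence $\sum_{j\ne0}\Delta_j$ is bounded, together with three $\gk$-derivatives. The same is true of $T(\beta_0-\alpha_0)$ and of $\sum_{j\ne0}2/(\alpha_j-z)$. This proves \eqref{eq:Psi1} and \eqref{eq:Psi2}.

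For fixed $j$ we have $T(\beta_j-\alpha_j)\to imy_j^3$. The limits of $\Delta_j(0,0)$ are odd in $j$. So dominated convergence gives
\[
\sum_{j\ne0}\Delta_j(\pi^2,\gk)\to\chi-2im\sum_{j\in\Z\setminus\{0\}}\frac{y_j^3}{(y_j^2-\pi^2)^2},
\]
where the series is summed symmetrically. Since $g(\pi^2,\gk)=0$, the last term in the bracket defining $\Psi$ tends to $-2im\gk^3/(\gk^2-\pi^2)$. It thus supplies the missing term $j=0$ of the series. Now
\[
\frac{y^3}{(y^2-\pi^2)^2}=\frac12\Big(\frac1{y-\pi}+\frac1{y+\pi}\Big)+\frac\pi4\Big(\frac1{(y-\pi)^2}-\frac1{(y+\pi)^2}\Big).
\]
In the sum over $y=y_j$, $j\in\Z$, the squares cancel, and the rest equals $\frac12\cot\frac{\gk-\pi}2=-\frac12\tan\frac\gk2$. Since $q(\pi^2,\gk)(\gk^2-\pi^2)=-(1+\cos\gk)$, we obtain
$\Psi(\pi^2,\gk)=-(1+\cos\gk)(1+ip\tan\frac\gk2)+o(1)$. This is \eqref{eq:Psi3}.

\subsubsection*{Step 2: the zero}
By \eqref{eq:dec} and \eqref{eq:Psi2}, $q_TW/(1+\gep)$ is uniformly within $o(1)$ of $F_\gep/(1+\gep)$, where
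\[
F_\gep(z,\gk):=\frac{\sin\sqrt z}{\sqrt z}+\gep(\cos\sqrt z-\cos\gk)=q\cdot(\gk^2-z)(\gep+g).
\]
The family $F_\gep/(1+\gep)$ extends continuously to $\gep\in[0,\infty]$.

Let $\gep<\infty$. Then $F_\gep(\gk^2,\gk)\ne0$, and $\im g$ has the sign of $\im z$. The function $g$ is positive on $(-\infty,\gk^2)$. On $(\gk^2,a_2]$ it increases from $-\infty$ with positive derivative, and it vanishes at $\pi^2$. So $F_\gep$ has exactly one zero $z^*_\gep(\gk)$ in $K'$, which is simple and lies in $[\gk^2,\pi^2]$. For $\gep=\infty$ the same is true, with $z^*_\infty(\gk)=\gk^2$. Note that $z^*_\gep(0)=u^2$, with $u$ as in \eqref{eq:D}.

The parameters $(\gep,\gk)$ range over a compact set. Hurwitz's theorem therefore gives, for large $T$, the existence and uniqueness of $z_T$, the uniform estimate $z_T=z^*_\gep+o(1)$, and the lower bounds in (a). The upper bounds in (a) follow from \eqref{eq:dec} and \eqref{eq:Psi1}.

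Since $W(\bar z,-\gk)=\overline{W(z,\gk)}$, we have $z_T(-\gk)=\overline{z_T(\gk)}$. Hence $\lambda(0)$, $b$ and $\sigma^2$ are real. If $X$ is symmetric, then $W$ and $z_T$ are even in $\gk$, so $b=0$.

\subsubsection*{Step 3: proof of (b) and (c)}
By the implicit function theorem, $z_T$ is of class $C^3$. Every derivative of $(s_T+\gep\Psi)/(1+\gep)$ of order at most three that involves $\gk$ is $O(\gep/(1+\gep))$. Differentiating $s_T(z_T)+\gep\Psi(z_T,\gk)=0$ three times, we get successively $|z_T^{(l)}|\le C\min\{1,\gep\}$ for $l=1,2,3$. The same bounds follow for $\Lambda$, and
\[
\Lambda(\gk)=-\tfrac12\big(z_T(\gk)-z_T(0)\big)\big(1+O(T^{-2})\big).
\]
Thus $\Lambda/\min\{1,\gep\}$ is bounded in $C^3$, and its pointwise limits are also limits in $C^2$.

Suppose that $\gep\to0$. Then $z_T\to\pi^2$ and $\partial_zW(z_T,\gk)\to s'(\pi^2)/q(\pi^2,\gk)$, where $s'(\pi^2)=-1/(2\pi^2)$. We subtract the equations $s_T(z_T)=-\gep\Psi(z_T,\gk)$ at $\gk$ and at $0$. By \eqref{eq:Psi3},
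\[
z_T(\gk)-z_T(0)=2\pi^2\gep\big(1-\cos\gk-ip\sin\gk+o(1)\big).
\]
This proves (c), and it gives $\sigma^2\sim v\pi^2\gep\sim vD(\gep)$.

Suppose instead that $\gep\to\gep_*\in(0,\infty]$. Then $\sigma^2/v\to\frac12(z^*_{\gep_*})''(0)$, which equals $1$ if $\gep_*=\infty$. For finite $\gep$, at the point $(u^2,0)$ we have
\[
\partial_\gk F_\gep=0,\qquad\partial_\gk^2F_\gep=\gep,\qquad\partial_zF_\gep=-\frac{u+\sin u}{2u^3},
\]
where we used $\gep\sin u=(1+\cos u)/u$. So $\frac12(z^*_\gep)''(0)=D(\gep)$. Every sequence of parameters has a subsequence of one of these two kinds, and (b) follows.

\subsubsection*{Step 4: proof of (d)}
Let $\gk=0$ and $z=z_T(0)$, which is real and lies in $[-o(1),\pi^2+o(1)]$. Then
\[
\omega_x=\frac{v\rho}{T\zeta}+\frac{\mathfrak a_T(x)}T+2z\sum_{j\ne0}\frac{1-e^{ik_jx}}{\beta_j(\beta_j-z)} .
\]
By \eqref{eq:beta} and \eqref{eq:sep}, replacing $\beta_j$ by $\alpha_j$ changes the last sum by $O(|x|_T/T^2)$. After this replacement the sum has nonnegative real part and is $O(|x|_T/T)$. By \eqref{eq:pot},
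\[
\re\omega_x\ge\frac{v\rho}{2T}+\Big(\frac12-o(1)\Big)\frac{|x|_T}T ,
\]
which proves (d).\qed

\end{document}
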